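\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Kawamata--Viehweg vanishing for Mori dream spaces]
{Kawamata--Viehweg vanishing up to finite covers for Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}
\newtheorem{nothing}[thm]{}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
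\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Let $X$ be a Mori dream space in positive characteristic. We construct one finite cover of $X$ that kills the higher cohomology of every divisor satisfying the hypotheses of the Kawamata--Viehweg vanishing theorem, for every klt boundary on $X$. More generally, we show in all dimensions that the minimal model program implies Kawamata--Viehweg vanishing after pull-back to a finite cover. If $X$ is also a splinter, the cohomology itself vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kodaira vanishing is false in positive characteristic \cite{Ray78}, even on homogeneous Fano varieties \cite{Tot19}. Two kinds of substitute are in use.

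The first kind restricts the pair. Kawamata--Viehweg vanishing holds when $(X,B)$ is globally $F$-regular \cite{SS10}, and there is a version for globally $+$-regular pairs \cite[Corollary 6.12]{BMP+}. Even on $\mathbb P^2$, these conditions on $B$ are far stronger than being klt. Tanaka \cite{Tan22} treated all klt boundaries on toric varieties and on globally $F$-regular surfaces, and raised the case of globally $F$-regular varieties of higher dimension. For arbitrary klt boundaries there are also results in dimensions two and three, under lower bounds on the characteristic \cite{CTW17}, \cite{ABL22}, \cite{BK23}, \cite{Jia26}.

The second kind allows finite covers. Extending work of Hochster--Huneke \cite{HH92}, Bhatt \cite{Bha12} proved that the higher cohomology of a semi-ample line bundle is killed by a finite cover. An adjoint divisor need not be nef, so this theorem does not apply to it. Indeed, the cohomology of a divisor that is not nef can survive on every cover (Example \ref{e-lc}).

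We prove that the klt condition prevents this on every Mori dream space. No assumption is made on the Frobenius morphism, the dimension, or the size of the characteristic.

\begin{thm}[Theorem \ref{t-MDS}, Corollary \ref{c-splinter}]\label{intro-MDS}
Let $X$ be a Mori dream space over an algebraically closed field of characteristic $p>0$. Then there is a finite cover $\pi:Y\to X$, depending only on $X$, with the following property. Let $(X,B)$ be a klt pair and let $D$ be a $\Z$-divisor such that either
\begin{enumerate}
\item $D\sim_\R K_X+B$ and $B$ is big, or
\item $D-(K_X+B)$ is nef and big.
\end{enumerate}
Then
\[
\pi^*:H^i(X,\MO_X(D))\to H^i(Y,\MO_Y(\pi^*D))
\]
is zero for every $i>0$. If moreover $X$ is a splinter, then $H^i(X,\MO_X(D))=0$ for every $i>0$.
\end{thm}

Projective $\Q$-factorial toric varieties are both Mori dream spaces and splinters, so for them we recover \cite[Theorem 1.1]{Tan22}. In general the cover cannot be omitted (Example \ref{e-Totaro}).

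For a single divisor $D$, all that we use is the minimal model program for $D$. The argument also controls pairs that are not klt, in the manner of Nadel vanishing. We call a $D$-MMP {\em good} if it ends with a Mori fibre space or with a model on which $D$ is semi-ample (Definition \ref{d-MMP}).

\begin{thm}[Theorem \ref{t-main}]\label{intro-main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $\alpha:X\to S$ be a projective morphism from a normal variety to an affine scheme of finite type over $k$. Let $(X,B)$ be a pair that is klt outside a closed subset $T\subset X$, and let $D$ be a $\Q$-Cartier $\Z$-divisor such that $D-(K_X+B)$ is $\alpha$-nef. Assume that there is a good $D$-MMP over $S$. If it ends with a Mori fibre space, assume also that $D-K_X$ is $\alpha$-big.

Then there is a finite cover $\pi:Y\to X$ such that $\pi^*$ is zero on $H^i(X,\MO_X(D))$ for every $i>0$ that exceeds the dimensions of the fibres of $T\to S$.
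\end{thm}

\subsection{Sketch of the proof}

Suppose that $S=\Spec k$, that $X$ is smooth, and that $(X,B)$ is klt. Set $A:=D-(K_X+B)$. As in \cite{CTW17} and \cite{Tan22}, we follow a $D$-MMP
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_N,
\]
with contractions $f_n:X_n\to Z_n$. Those papers prove that $H^i(X_n,\MO_{X_n}(D_n))$ does not depend on $n$. For a flip this is itself a case of Kawamata--Viehweg vanishing, which \cite{Tan22} derives from the explicit shape of toric flips.

We avoid comparing these groups. Instead we work with the Serre dual divisor $K_X-D$ and a model $\mu:W\to X$ that dominates every $X_n$. Since $A$ is nef, the negativity lemma gives maps
\[
t_n:H^j(X_n,\MO_{X_n}(K_{X_n}-D_n))\to H^j(W,\MO_W(\lfloor-\mu^*A\rfloor))
\]
into one fixed group. They have the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The map $t_0$ is injective, because $(X,B)$ is klt. This is a form of the duality argument familiar from \cite{Kov00}.
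\item If $R^i(f_n)_*\MO_{X_n}(K_{X_n}-D_n)=0$ for $i>0$, then $\Image t_n\subset\Image t_{n+1}$.
\end{enumerate}
As $-D_n$ is $f_n$-ample, the hypothesis of (b) is only Kodaira vanishing, with no boundary in it. On a high Frobenius cover it follows from Serre vanishing. At the end of the program, a suitable cover makes $t_N$ zero for $j<\dim X$, by \cite{Bha12} and \cite{HL07} or by the bigness of $D-K_X$. Hence the trace from that cover to $H^j(X,\MO_X(K_X-D))$ is zero, and duality gives the theorem. We use no resolution of singularities, and no information on the singularities of $X_1,\dots,X_N$ beyond normality.

When the program ends with a Mori fibre space, this gives a vanishing theorem that needs only a Frobenius splitting (Theorem \ref{t-Fsplit}).

\begin{rem}
\begin{enumerate}
\item Theorem \ref{intro-MDS} is unconditional. For arbitrary klt pairs we fall short of an unconditional statement: Theorem \ref{intro-main} assumes a good $D$-MMP, and we do not construct one. In particular, we answer the question in \cite{Tan22} only where such a program exists.
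\item Suppose that $X$ is projective and $\Q$-factorial, $(X,B)$ is klt, and $D-(K_X+B)$ is nef and big. Then the standard conjectures predict a good $D$-MMP, and for threefolds with $p>5$ it exists by \cite{BW17}.
\item A vanishing theorem up to Frobenius pull-back, for klt Calabi--Yau pairs of dimension three, appears in \cite[Theorem 7.3]{BBK}.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$. The letter $S$ always denotes an affine scheme of finite type over $k$, and $q=p^e$ denotes a power of $p$.
\item A {\em finite cover} of a normal variety $X$ is a finite surjective morphism $\pi:Y\to X$ from a normal variety. We call $X$ a {\em splinter} if $\MO_X\to\pi_*\MO_Y$ splits for every finite cover. Globally $F$-regular varieties are splinters \cite[Lemma 6.14]{BMP+}.
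\item Finite extensions $L$ of $k(X)$ are taken inside a fixed algebraic closure. We write $X^L$ for the normalisation of $X$ in $L$, and $D^L$ for the pull-back of a divisor $D$ to $X^L$. The cover of $X^L$ defined by $L^{1/q}$ is identified with the Frobenius morphism $F^e$ of $X^L$.
\item Canonical divisors on birational varieties are defined by the same rational differential form.
\item A {\em pair} $(X,B)$ consists of a normal variety and an effective $\R$-divisor such that $K_X+B$ is $\R$-Cartier. It is {\em klt} if, for every proper birational morphism $\mu:W\to X$ with $W$ normal, all coefficients of $\mu^*(K_X+B)-K_W$ are less than one.
\item Let $\alpha:X\to S$ be projective. An $\R$-divisor is {\em $\alpha$-big} if it is the sum of an $\alpha$-ample $\R$-Cartier $\R$-divisor and an effective $\R$-divisor.
\end{enumerate}

\subsection{Minimal model programs}

We record only the features of a minimal model program that enter the proof.

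\begin{dfn}\label{d-MMP}
Let $X$ be a normal variety projective over $S$, and let $D$ be a $\Q$-Cartier $\Z$-divisor on $X$. A {\em good $D$-MMP over $S$} is a diagram
\[
X=X_0\xrightarrow{f_0}Z_0\xleftarrow{f_0^+}X_1\xrightarrow{f_1}\cdots\xleftarrow{f_{N-1}^+}X_N\xrightarrow{f_N}Z_N
\]
of surjective $S$-morphisms between normal varieties projective over $S$, with the following properties.
\begin{enumerate}
\item For $n<N$, the morphisms $f_n$ and $f_n^+$ are birational, and $X_n\dashrightarrow X_{n+1}$ extracts no divisor.
\item The push-forward $D_n$ of $D$ to $X_n$ is $\Q$-Cartier for all $n$, and $-D_n$ is $f_n$-ample for $n<N$.
\item One of the following holds.
\begin{enumerate}
\item[(A)] $D_N\sim_\Q f_N^*H$ for an ample $\Q$-Cartier $\Q$-divisor $H$ on $Z_N$.
\item[(M)] $-D_N$ is $f_N$-ample and $\dim Z_N<\dim X$.
\end{enumerate}
\end{enumerate}
We call the diagram of {\em type} (A) or (M) accordingly. Type (M) is the case of a Mori fibre space.
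\end{dfn}

\begin{nothing}[Mori dream spaces]\label{n-MDS}
A {\em Mori dream space} is a normal $\Q$-factorial projective variety $X$ whose class group $\Cl(X)$ and Cox ring are finitely generated. We use the following standard facts (\cite[Propositions 1.11 and 2.9]{HK00}; see \cite{Oka16} for arbitrary characteristic).

For every divisor $D$, a $D$-MMP can be run and terminates. Each model $X_n$ in it is a Mori dream space. In particular, the cone of curves of $X_n$ is rational polyhedral and nef divisors on $X_n$ are semi-ample. Up to isomorphism, $X$ has only finitely many rational contractions.

A $D$-MMP never returns to an earlier model. So there is a finite list of diagrams such that, for every $\Z$-divisor $D$ on $X$, one of them is a good $D$-MMP over $\Spec k$.
\end{nothing}

\subsection{Duality}

Let $V$ be a normal variety of dimension $d$ that is proper over $S$. We shift its dualising complex $\omega_V^\bullet$ so that it has cohomology in degrees $[0,d]$, with $\MH^0(\omega_V^\bullet)=\omega_V=\MO_V(K_V)$.

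Fix a closed point $s\in S$. We write $H^j_s(V,-)$ for cohomology with supports in the fibre over $s$. We set $(-)^\vee:=\Hom_{\MO(S)}(-,E)$, where $E$ is the injective hull of the residue field at $s$. For a coherent sheaf $\MG$ on $V$, Grothendieck duality and local duality give
\begin{equation}\label{e-dual}
H^{d-i}_s(V,R\sHom(\MG,\omega_V^\bullet))\simeq H^i(V,\MG)^\vee.
\end{equation}
Under this isomorphism, trace maps are dual to pull-back maps. A homomorphism of finitely generated $\MO(S)$-modules is zero if its dual is zero for every $s$. When $S=\Spec k$, the groups $H^j_s$ are ordinary cohomology groups.

\begin{rem}\label{r-generic}
A morphism from a sheaf to a complex with no cohomology in negative degrees is determined by its effect on $\MH^0$. If $\MH^0$ of the target is torsion-free, the morphism is therefore determined at the generic point. This applies to the target $R\sHom(\MG,\omega_V^\bullet)$.
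\end{rem}

\subsection{Finite covers}

We need three known constructions of finite covers.

\begin{lem}\label{l-Cartier}
Let $X$ be a normal variety projective over $S$, and let $D$ be a $\Q$-Cartier $\Z$-divisor on $X$.
\begin{enumerate}
\item The divisor $D^L$ is Cartier for some finite extension $L$ of $k(X)$.
\item Let $f:X\to Z$ be a surjective $S$-morphism to a normal variety projective over $S$. Suppose that $D\sim_\Q f^*H$ with $H$ ample and $\Q$-Cartier. Then there are a finite extension $L$ of $k(X)$, a finite cover $Z'\to Z$, a surjective morphism $g:X^L\to Z'$ over $f$, and an ample Cartier divisor $H'$ on $Z'$ such that $D^L\sim g^*H'$.
\end{enumerate}
In both assertions, the same covers can be used for finitely many divisors $D$.
\end{lem}

\begin{proof}
(1) On each member of a finite open cover we have $mD=\dv(h)$ for some $m>0$ and some rational function $h$. Adjoin all the roots $h^{1/m}$.

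(2) Choose $m>0$ such that $mH$ is very ample over $S$ and $mD\sim f^*(mH)$. Embed $Z$ in a projective space over $S$ by $mH$, and pull back along the map that raises the coordinates to the $m$-th power. Normalising a dominant component gives a finite cover $Z'$ on which $mH$ becomes linearly equivalent to $mH'$, with $H'$ ample and Cartier. On the normalisation of a component of $X\times_ZZ'$ that dominates $X$, the difference of the pull-backs of $mD$ and $mH'$ is a principal divisor $\dv(h)$. Adjoin $h^{1/m}$.

For finitely many divisors, take composita of the function fields.
\end{proof}

\begin{lem}[Huneke--Lyubeznik]\label{l-HL}
Every normal variety $V$ has a finite cover $\rho:V'\to V$ such that the trace $\rho_*\omega^\bullet_{V'}\to\omega_V^\bullet$ factors through $\omega_V\to\omega_V^\bullet$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.1]{HL07}, for a point $x\in V$ and $i<\dim\MO_{V,x}$, the local cohomology module $H^i_x(\MO_{V,x})$ maps to zero in some finite extension domain. By local duality, for each $x$ there is a finite cover whose trace is zero at $x$ on $\MH^j$ for all $j>0$.

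The images of the trace in $\bigoplus_{j>0}\MH^j(\omega_V^\bullet)$ are coherent, and they decrease as the cover grows. Noetherian induction on their supports gives a cover whose trace is zero on $\MH^j$ for all $j>0$.

Repeat this construction $d=\dim V$ times. Between complexes with cohomology in degrees $[1,d]$, a composite of $d$ morphisms that are zero on cohomology is zero. Hence $\rho_*\omega_{V'}^\bullet\to\tau_{\geq1}\omega_V^\bullet$ is zero for the resulting cover, as required.
\end{proof}

\begin{lem}[Bhatt]\label{l-Bhatt}
Let $g:V\to Z$ be a proper morphism of normal varieties. There is a finite cover $\rho:V'\to V$ with the following property. Set $\MG:=(g\rho)_*\MO_{V'}$. If $H$ is a Cartier divisor on $Z$ with $H^i(Z,\MG(qH))=0$, then pull-back along $\rho\circ F^e$ is zero on $H^i(V,\MO_V(g^*H))$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.5]{Bha12}, there is a finite cover $\rho$ for which
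\[
\tau_{\geq1}Rg_*\MO_V\to\tau_{\geq1}R(g\rho)_*\MO_{V'}
\]
is zero. Then $Rg_*\MO_V\to R(g\rho)_*\MO_{V'}$ factors through $\MG$. By the projection formula, the pull-back to $V'$ of a class in $H^i(V,\MO_V(g^*H))$ comes from $H^i(Z,\MG(H))$. Its further pull-back along $F^e$ therefore comes from $H^i(Z,\MG(qH))=0$.
\end{proof}

\section{Vanishing theorems for trace maps}

In this section we move the cohomology of $K_X-D$ along a minimal model program. As a first application, we obtain a vanishing theorem for globally $F$-split varieties (Theorem \ref{t-Fsplit}).

\begin{nothing}[Setting]\label{n-setting}
Let $\alpha:X\to S$ be a projective morphism from a normal variety of dimension $d$, and set $K:=k(X)$. Let $D$ be a $\Q$-Cartier $\Z$-divisor, and fix a good $D$-MMP as in Definition \ref{d-MMP}. Let $(X,B)$ be a pair such that
\[
A:=D-(K_X+B)
\]
is $\alpha$-nef. Fix a closed point $s\in S$.

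Let $W$ be the normalisation of the closure of the graph of $X\dashrightarrow X_1\times_S\cdots\times_SX_N$. It has projective birational morphisms $\mu_n:W\to X_n$. We set $\mu:=\mu_0$ and
\[
\MF:=\MO_W(\lfloor-\mu^*A\rfloor),\qquad
\MI:=\mu_*\MO_W(K_W+\lceil\mu^*A\rceil).
\]
Divisorial sheaves are regarded as subsheaves of the constant sheaf $K$.
\end{nothing}

\begin{lem}\label{l-negativity}
Let $A'$ be an $\alpha$-nef $\R$-Cartier $\R$-divisor on $X$ with $A'\leq D-K_X$. Then, for every $n$,
\[
\MO_{X_n}(K_{X_n}-D_n)\subset(\mu_n)_*\MO_W(\lfloor-\mu^*A'\rfloor).
\]
In particular, $\MO_{X_n}(K_{X_n}-D_n)\subset(\mu_n)_*\MF$.
\end{lem}

\begin{proof}
Let $h$ be a nonzero section of the left-hand side over an open set $U\subset X_n$. Set $G:=\dv_W(h)-\mu^*A'$. Then $-G$ is $\mu_n$-nef. Every prime divisor of $X_n$ is a prime divisor of $X$, so on $U$ we have
\[
(\mu_n)_*G\geq\dv_{X_n}(h)+K_{X_n}-D_n\geq0.
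\]
The negativity lemma (\cite[Lemma 3.39]{KM98}; see \cite[\S 2]{Bir16} for characteristic $p$) gives $G\geq0$ on $\mu_n^{-1}(U)$.
\end{proof}

\begin{nothing}[The maps $t_n^L$]\label{n-t}
Let $L$ be a finite extension of $K$, and let $\pi_n:X_n^L\to X_n$ be the corresponding cover. Set
\[
\MP_n^L:=\sHom\big((\pi_n)_*\MO_{X_n^L},\,\MO_{X_n}(K_{X_n}-D_n)\big)
\simeq(\pi_n)_*\MO_{X_n^L}(K_{X_n^L}-D_n^L).
\]
The isomorphism is finite duality over the smooth locus of $X_n$, and it extends because both sides are reflexive. Under it, the trace to $\MO_{X_n}(K_{X_n}-D_n)$ is evaluation at $1$. Composing the trace with the inclusion of Lemma \ref{l-negativity}, we obtain for each $j$ a map
\[
t_n^L:H^j_s(X_n,\MP_n^L)\to H^j_s(W,\MF).
\]
If $L\subset L'$, then $t_n^{L'}$ factors through $t_n^L$ by the trace $\MP_n^{L'}\to\MP_n^L$.
\end{nothing}

\begin{prop}\label{p-step}
In Setting \ref{n-setting}, fix $n$ and $L$. Assume that $R^i(f_n)_*\MP_n^L=0$ for all $i>0$.
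\begin{enumerate}
\item If $n<N$, then $\Image t_n^L\subset\Image t_{n+1}^L$ in every degree.
\item If $n=N$, the diagram has type {\rm(M)}, and $D-K_X$ is $\alpha$-big, then $t_N^L=0$ in every degree.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\nu:=f_n\circ\mu_n:W\to Z_n$. By assumption,
\[
H^j_s(Z_n,(f_n)_*\MP_n^L)\simeq H^j_s(X_n,\MP_n^L).
\]
Under this identification, $t_n^L$ is induced by the map of sheaves
\begin{equation}\label{e-ev}
(f_n)_*\MP_n^L\to\nu_*\MF,\qquad\varphi\mapsto\varphi(1),
\end{equation}
followed by the natural map $H^j_s(Z_n,\nu_*\MF)\to H^j_s(W,\MF)$.

Let us show (1). Let $U\subset Z_n$ be a non-empty open set. A section of $(f_n)_*\MP_n^L$ over $U$ is a $K$-linear map $\varphi:L\to K$ that satisfies one condition for each prime divisor $P$ of $f_n^{-1}(U)$. The condition is that $\varphi$ sends the integral closure of $\MO_{X_n,P}$ in $L$ into the stalk of $\MO_{X_n}(K_{X_n}-D_n)$ at $P$. Sections of $(f_n^+)_*\MP_{n+1}^L$ have the same description.

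Every prime divisor of $(f_n^+)^{-1}(U)$ is a prime divisor of $f_n^{-1}(U)$, and it imposes the same condition on both models. Hence
\[
(f_n)_*\MP_n^L\subset(f_n^+)_*\MP_{n+1}^L,
\]
compatibly with evaluation at $1$. Since $\nu=f_n^+\circ\mu_{n+1}$, the map $t_n^L$ is the composite
\begin{multline*}
H^j_s(Z_n,(f_n)_*\MP_n^L)\to H^j_s(Z_n,(f_n^+)_*\MP_{n+1}^L)\\
\to H^j_s(X_{n+1},\MP_{n+1}^L)\xrightarrow{t_{n+1}^L}H^j_s(W,\MF).
\end{multline*}
This proves (1).

Let us show (2). The map (\ref{e-ev}) factors through $(f_N)_*\MO_{X_N}(K_{X_N}-D_N)$, so it suffices to show that this sheaf is zero. Suppose that it has a nonzero section $h$ over an open set $U$. Write $D-K_X=H+E$ with $H$ $\alpha$-ample and $E\geq0$. By Lemma \ref{l-negativity}, the divisor $G:=\dv_W(h)-\mu^*H$ is effective on $\nu^{-1}(U)$.

Choose a closed point of $\nu^{-1}(U)$ outside the support of $G$ and outside the exceptional locus of $\mu$. Since $\dim Z_N<d$, this point lies on a complete curve $C$ contracted by $\nu$. Then
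\[
0\leq G\cdot C=-H\cdot\mu_*C<0,
\]
which is a contradiction.
\end{proof}

The next proposition is the only place where the singularities of $(X,B)$ are used.

\begin{prop}\label{p-klt}
In Setting \ref{n-setting}, the following hold.
\begin{enumerate}
\item We have $\MI\subset\MO_X(D)$, with equality on every open set where $(X,B)$ is klt.
\item The morphism $\MO_X(K_X-D)\to R\sHom(\MI,\omega_X^\bullet)$ given by multiplication factors through the natural morphism $\MO_X(K_X-D)\to R\mu_*\MF$.
\end{enumerate}
\end{prop}

\begin{proof}
Let us show (1). Set $B_W:=\mu^*(K_X+B)-K_W$. Then
\[
K_W+\lceil\mu^*A\rceil=\lceil\mu^*D-B_W\rceil.
\]
The push-forward of this divisor is $\lceil D-B\rceil\leq D$, which gives the inclusion. Over an open set where $(X,B)$ is klt, we have $\lceil-B_W\rceil\geq0$. There, $\dv_X(h)+D\geq0$ implies $\dv_W(h)+\mu^*D\geq0$, and hence
\[
\dv_W(h)+\lceil\mu^*D-B_W\rceil\geq\lceil-B_W\rceil\geq0.
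\]

Let us show (2). Set $\MG:=\MO_W(K_W+\lceil\mu^*A\rceil)$, so that $\MF=\sHom(\MG,\omega_W)$. Grothendieck duality and the morphism $\MI=\mu_*\MG\to R\mu_*\MG$ give
\[
R\mu_*\MF\to R\mu_*R\sHom(\MG,\omega_W^\bullet)\simeq R\sHom(R\mu_*\MG,\omega_X^\bullet)\to R\sHom(\MI,\omega_X^\bullet).
\]
The composite of this morphism with $\MO_X(K_X-D)\to R\mu_*\MF$ agrees with multiplication at the generic point. By Remark \ref{r-generic}, the two are equal.
\end{proof}

\begin{thm}\label{t-Fsplit}
In Setting \ref{n-setting}, assume that $(X,B)$ is klt, $D-K_X$ is $\alpha$-big, and the diagram has type {\rm(M)}. If $X$ is globally $F$-split and $\MO_X(D)$ is Cohen--Macaulay, then $H^i(X,\MO_X(D))=0$ for all $i$.
\end{thm}

\begin{proof}
For $L:=K^{1/q}$ we have $\MP_n^L\simeq F^e_*\MO_{X_n}(K_{X_n}-qD_n)$. Each $-D_n$ is $\Q$-Cartier and $f_n$-ample. So for $q\gg0$, Serre vanishing gives the hypothesis of Proposition \ref{p-step} for every $n$. Therefore $t_0^L=0$.

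Since $\MO_X\to F^e_*\MO_X$ splits, the trace $\MP_0^L\to\MO_X(K_X-D)$ is a split surjection. Hence $t_0^K=0$. By Proposition \ref{p-klt} and (\ref{e-dual}), the natural map
\[
H^{d-i}_s(X,\MO_X(K_X-D))\to H^i(X,\MO_X(D))^\vee
\]
is zero. It is also an isomorphism, because $\MO_X(D)$ is Cohen--Macaulay. As $s$ is arbitrary, the assertion follows.
\end{proof}

\section{Vanishing theorems for Mori dream spaces}

We first treat a single divisor (Theorem \ref{t-main}). We then check that on a Mori dream space the cover can be chosen independently of the divisor (Theorem \ref{t-MDS}).

\begin{thm}\label{t-main}
In Setting \ref{n-setting}, assume that the diagram has type {\rm(A)} or that $D-K_X$ is $\alpha$-big. Then there is a finite cover $\pi:Y\to X$, independent of $B$, such that
\[
H^i(X,\MI)\to H^i(Y,\MO_Y(\pi^*D))
\]
is zero for all $i>0$.

In particular, suppose that $(X,B)$ is klt outside a closed subset $T$. Then $\pi^*$ is zero on $H^i(X,\MO_X(D))$ for every $i>0$ that exceeds the dimensions of the fibres of $T\to S$.
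\end{thm}

\begin{proof}
We divide the proof into four steps.
\setcounter{step}{0}

\begin{step}\label{s-choice}
Construction of the cover.
\end{step}

We choose finite extensions $K\subset L_1\subset\cdots\subset L_5$. By Lemma \ref{l-Cartier}, we can take $L_1$ such that every $D_n^{L_1}$ is Cartier. In type (A), we also arrange that
\[
D_N^{L_1}\sim g^*H,
\]
where $g:X_N^{L_1}\to Z'$ is a surjective morphism to a finite cover of $Z_N$, and $H$ is an ample Cartier divisor on $Z'$.

In type (A), let $L_2$ be given by Lemma \ref{l-HL} for $X_N^{L_1}$. Then let $L_3$ and the sheaf $\MG$ on $Z'$ be given by Lemma \ref{l-Bhatt} for $X_N^{L_2}\to Z'$. In type (M), set $L_3=L_2=L_1$.

By Serre vanishing, there is $q=p^e$ such that the following hold for all $i>0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The $i$-th higher direct image of $\omega_{X_n^{L_3}}(-qD_n^{L_3})$ on $Z_n$ is zero for every $n<N$, and also for $n=N$ in type (M).
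\item In type (A), $H^i(Z',\MG(qH))=0$.
\end{enumerate}
Set $L_4:=L_3^{1/q}$. Condition (i) then says that $R^i(f_n)_*\MP_n^{L_4}=0$ for those $n$. Finally, let $L_5$ be given by Lemma \ref{l-HL} for $X^{L_4}$, and set $Y:=X^{L_5}$. None of these choices involves $B$ or $s$.

\begin{step}\label{s-end}
The map $t_N^{L_4}$ is zero in degrees $j<d$.
\end{step}

In type (M), this follows from (i) and Proposition \ref{p-step}(2).

Suppose that the type is (A). Write $V_a:=X_N^{L_a}$, and denote every pull-back of $D_N$ again by $D_N$. We omit push-forwards along finite morphisms from the notation. By (ii) and Lemma \ref{l-Bhatt}, the pull-back
\[
H^i(V_2,\MO_{V_2}(D_N))\to H^i(V_4,\MO_{V_4}(D_N))
\]
is zero for $i>0$. By (\ref{e-dual}), the trace $\omega^\bullet_{V_4}(-D_N)\to\omega^\bullet_{V_2}(-D_N)$ is then zero on $H^j_s$ for $j<d$.

The choice of $L_2$ supplies the last arrow in
\[
\omega_{V_4}(-D_N)\to\omega^\bullet_{V_4}(-D_N)\to\omega^\bullet_{V_2}(-D_N)\to\omega_{V_1}(-D_N).
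\]
Applying $\MH^0$ shows that this composite is the trace $\MP_N^{L_4}\to\MP_N^{L_1}$. So this trace is zero on $H^j_s$ for $j<d$. The map $t_N^{L_4}$ factors through it, which proves Step \ref{s-end}.

\begin{step}\label{s-start}
The map $t_0^{L_4}$ is zero in degrees $j<d$.
\end{step}

By (i) and Proposition \ref{p-step}(1), we have
\[
\Image t_0^{L_4}\subset\Image t_1^{L_4}\subset\cdots\subset\Image t_N^{L_4}.
\]
In degrees $j<d$, the last term is zero by Step \ref{s-end}.

\begin{step}
The assertions of the theorem hold.
\end{step}

Fix $i>0$. By (\ref{e-dual}), the dual of $H^i(X,\MI)\to H^i(Y,\MO_Y(\pi^*D))$ is obtained by applying $H^{d-i}_s$ to the trace
\[
\theta:\pi_*(\omega_Y^\bullet(-\pi^*D))\to R\sHom(\MI,\omega_X^\bullet).
\]
Recall that $D^{L_4}$ is Cartier. By the choice of $L_5$, the morphism $\theta$ factors through the trace
\[
\MP_0^{L_4}\to R\sHom(\MI,\omega_X^\bullet).
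\]
By Remark \ref{r-generic} and Proposition \ref{p-klt}(2), the latter is the composite
\[
\MP_0^{L_4}\to\MO_X(K_X-D)\to R\mu_*\MF\to R\sHom(\MI,\omega_X^\bullet).
\]
Thus $H^{d-i}_s(\theta)$ factors through $t_0^{L_4}$, which is zero by Step \ref{s-start}. This holds for every $s$, so the first assertion follows.

By Proposition \ref{p-klt}(1), the sheaf $\MO_X(D)/\MI$ is supported on $T$. Since $S$ is affine, its $i$-th cohomology vanishes when $i$ exceeds the dimensions of the fibres of $T\to S$. For such $i$, the map $H^i(X,\MI)\to H^i(X,\MO_X(D))$ is surjective. This gives the second assertion.
\end{proof}

\begin{thm}\label{t-MDS}
Let $X$ be a Mori dream space. There is a finite cover $\pi:Y\to X$ with the following property. Let $(X,B)$ be a pair that is klt outside a closed subset $T$. Let $D$ be a $\Z$-divisor such that $D-(K_X+B)$ is nef and $D-K_X$ is big. Then $\pi^*$ is zero on $H^i(X,\MO_X(D))$ for all $i>\max\{0,\dim T\}$.
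\end{thm}

Each of the conditions (1) and (2) in Theorem \ref{intro-MDS} implies these hypotheses, with $T=\emptyset$.

\begin{proof}
By (\ref{n-MDS}), finitely many diagrams suffice for all $D$, and finitely many covers are dominated by one cover. So we may fix a diagram and its type. Let $\mathcal D$ be the set of $\Z$-divisors $D$ for which the diagram is a good $D$-MMP of that type. It is enough to make the choices in Step \ref{s-choice} of the proof of Theorem \ref{t-main} independent of $D\in\mathcal D$.

We first choose $L_1$. As $\Cl(X)$ is finitely generated, the subgroup spanned by $\mathcal D$ is spanned by finitely many members of $\mathcal D$. Apply Lemma \ref{l-Cartier} to these members simultaneously. Then $D_n^{L_1}$ is Cartier for all $D\in\mathcal D$ and all $n$.

In type (A), we also obtain one morphism $g:X_N^{L_1}\to Z'$ and Cartier divisors $H_D$ with $D_N^{L_1}\sim g^*H_D$. Since $g$ is surjective, $H_D$ is numerically equivalent to the pull-back of an ample $\Q$-divisor on $Z_N$. Hence $H_D$ is ample. The fields $L_2$ and $L_3$ and the sheaf $\MG$ depend only on $L_1$ and $g$.

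Next we choose $q$. Fix $D^0\in\mathcal D$. Take finitely many rational generators $\gamma$ for each of the following cones:
\begin{itemize}
\item the cone of curves contracted by $f_n$, for each $n$ occurring in (i);
\item in type (A), the cone of curves of $X_N$.
\end{itemize}
For each $\gamma$, the sign of $D_n\cdot\gamma$ does not depend on $D\in\mathcal D$. For the first kind of cone it is negative. For the second it is zero if $(f_N)_*\gamma=0$ and positive otherwise. These intersection numbers have a common denominator, because $\Cl(X)$ is finitely generated.

Therefore there is an integer $c>0$ with the following properties for all $D\in\mathcal D$. The divisor $-(cD_n-D^0_n)$ is $f_n$-nef for each $n$ in (i), and in type (A) the divisor $cH_D-H_{D^0}$ is nef.

We now use Fujita vanishing in its relative form \cite[Theorem 1.5]{Kee03}. For a projective morphism, it says that a coherent sheaf twisted by a fixed large power of a relatively ample line bundle has no higher direct images, even after a further twist by any relatively nef line bundle. Apply it to the sheaves $\omega_{X_n^{L_3}}$ with the pull-backs of $-D_n^0$, and in type (A) to $\MG$ with $H_{D^0}$. Let $m$ be an exponent that works in all these cases. For $q\geq cm$, the identity
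\[
qD=mD^0+m(cD-D^0)+(q-cm)D
\]
and its analogue for $H_D$ give (i) and (ii) for every $D\in\mathcal D$. So $q$, $L_4$ and $L_5$ can also be chosen independently of $D$.
\end{proof}

\begin{cor}\label{c-splinter}
In Theorem \ref{t-main} or Theorem \ref{t-MDS}, assume in addition that $X$ is a splinter. Then $H^i(X,\MO_X(D))=0$ in the stated range of $i$.
\end{cor}

\begin{proof}
Tensor a splitting of $\MO_X\to\pi_*\MO_Y$ with $\MO_X(D)$ and take reflexive hulls. This shows that $\MO_X(D)\to\pi_*\MO_Y(\pi^*D)$ splits. So $\pi^*$ is both injective and zero.
\end{proof}

The last two examples show that the cover is necessary, and that the range of $i$ cannot be enlarged in general.

\begin{ex}\label{e-Totaro}
For each $p\geq3$, Totaro \cite{Tot19} gives a smooth Fano variety $X$, homogeneous under a special linear group, and an ample divisor $D$ with $H^1(X,\MO_X(D))\neq0$. The group $\operatorname{Pic}X$ is finitely generated, and the effective cone is spanned by finitely many base point free classes. Hence $X$ is a Mori dream space. The divisor $D-K_X$ is ample, so Kawamata--Viehweg vanishing fails on $X$ itself.
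\end{ex}

\begin{ex}\label{e-lc}
Let $X$ be the blow-up of $\mathbb P^2$ at a point. Let $E$ be the exceptional curve and $H$ the pull-back of a line, and set $D:=K_X+E+H$. Then $(X,E)$ is log canonical, and $D-(K_X+E)$ is nef and big.

Since $H^2(X,\MO_X(K_X+H))=0$, the group $H^1(X,\MO_X(D))$ surjects onto $H^1(E,\omega_E)\neq0$. The toric surface $X$ is a splinter, so no finite cover kills this group. Here $T=E$ has dimension one, and the conclusion of Theorem \ref{t-MDS} fails for $i=\dim T$.
\end{ex}

\end{document}
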